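\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\theproposition}{\Alph{proposition}}
\newtheorem*{bnf}{Birkhoff normal form}
\newtheorem*{kam}{KAM theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Short proofs of Li's theorems on elliptic islands and escaping orbits in outer billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Z.~Li proved that the outer billiard around a semi-disc has infinitely many elliptic islands of a fixed size, asymptotically filled by invariant curves. We give a short proof. After rescaling, the return maps converge to one explicit map, whose twist can be read off from a three-term recurrence.

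We also give a short proof of Li's second theorem: for a sequence of circular sectors, almost no orbit escapes to infinity.
\end{abstract}

\section{Introduction and background}

Let $K$ be a compact convex set in the plane. From a point $z$ outside $K$, draw the supporting ray that has $K$ on its right. The outer billiard map reflects $z$ in the point of contact. This map preserves area, and it is defined and invertible off a null set.

Moser \cite{Moser73} used these maps as an illustration of KAM theory, which shows that all orbits are bounded when $\partial K$ is smooth enough and positively curved \cite{Douady}. With corners this can fail. Schwartz \cite{Schwartz} found unbounded orbits for a kite, and Dolgopyat and Fayad \cite{DF} found an open set of escaping orbits for the semi-disc. Li \cite{Li} then showed that the semi-disc also has elliptic islands of a fixed size arbitrarily far away. Li further showed that for certain other truncated discs the escaping orbits form a null set. In this paper we reprove both of Li's theorems.

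The difficulty in the island theorem is that the return map to the $n$th island is almost linear: its twist has order $n^{-2}$. In \cite{Li} this term is computed directly. That requires adiabatic coordinates with eight coefficient functions in each of four regions, followed by the expansion and composition of four transition maps.

We avoid this computation. On the $n$th island the return map is a fixed word in three analytic maps. The word describes the billiard only at bounded distance from the periodic point, but as an analytic map it is defined up to a distance of order $n$. On that larger scale it is essentially Euler's method for a Hamiltonian flow along parabolas, so it converges to an explicit map $\Phi$. Nonzero twist is an open condition, and it is enough to check it once, for $\Phi$. The factor $n^{-2}$ is just the effect of the change of scale.

Several ingredients are known. The approximation of an outer billiard by a flow at infinity is classical; see \cite{Tab}. So are the use of a reflection to find periodic orbits and the passage to a high iterate to enlarge a small twist. Lemma~\ref{corner} below is a form of the adiabatic invariant of \cite{DF}. For the second theorem we keep the strategy of \cite{Li}: a sawtooth approximation as in \cite{DF,DSD}, a barrier, and Poincar\'e recurrence. There we shorten the derivation of the sawtooth map, and we replace the geometry of Li's invariant polygons by an observation about the sequence $\cos(k\pi/m+\omega)$. No result of \cite{Li} or \cite{DF} is assumed.

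\bigskip
\noindent{\bf Plan of the paper.} Section~\ref{notations} fixes the notation and Section~\ref{results} states the two theorems. They are proved in Sections~\ref{proof1} and~\ref{proof2}. The appendices contain the proofs of two elementary lemmas.

\section{Notations}\label{notations}

We identify $(x,y)$ with $z=x+iy$, write $\mu$ for area, and put $\mathbb T=\mathbb R/2\pi\mathbb Z$. For $0<\beta\le\pi/2$, let $F_\beta$ be the outer billiard map of
\[
K_\beta=\{|z|\le1,\ y\ge-\cos\beta\}.
\]
As in \cite{Li}, we call $K_\beta$ a circular sector. Its corners are $O_\pm=-ie^{\pm i\beta}$. Let $R_\pm(z)=2O_\pm-z$, and let $T$ be the outer billiard map of the whole unit disc. Every step of $F_\beta$ is given by one of the area-preserving maps $R_+$, $R_-$, $T$. The sequence of maps used by an orbit is its \emph{itinerary}. A step of $T$ has the form
\begin{equation}\label{Tstep}
e^{i\theta}(i-t)\longmapsto e^{i\theta}(i+t),\qquad t>0.
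\end{equation}
We call this the \emph{$T$-step $(\theta,t)$}. It has direction $e^{i\theta}$ and length $2t$.

Constants in $\Oh(\cdot)$ never depend on $n$ or on the orbit, and $a\asymp b$ means that $a/b$ lies between two positive constants. A \emph{complex neighborhood} of a planar set is obtained by complexifying both real coordinates.

\section{Main results}\label{results}

\subsection{Outer billiard for the semi-disc}

Write $F=F_{\pi/2}$.

\begin{definition}[\cite{Li}]
Let $w$ be an elliptic periodic point of $F$ of period $q$. An \emph{$(\epsilon,\delta)$-elliptic island} at $w$ is an $F^q$-invariant set $U$ that contains the disc $B(w,\delta)$, and in which $F^q$-invariant simple closed curves cover an area of at least $(1-\epsilon)\mu(U)$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1]{Li}}]\label{islands}
For every large $n$, the map $F$ has a periodic point
\[
w_n=(x_n,1),\qquad x_n=3n-\tfrac34+\Oh(1/n),
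\]
of period $4n-1$, which is elliptic for both $F$ and $F^2$. There is $\delta>0$ such that, for every $\epsilon>0$ and all $n\ge N(\epsilon)$, there is an $(\epsilon,\delta)$-elliptic island at $w_n$.
\end{theorem}

\subsection{Outer billiard for circular sectors}

Let $E_\beta=\{z:\ |F_\beta^k(z)|\to\infty\text{ as }k\to+\infty\}$.

\begin{theorem}[{\cite[Theorem 2]{Li}}]\label{noescape}
We have $\mu(E_{\beta_m})=0$ for a sequence $\beta_m\in(0,\pi/2)$ that decreases to $0$.
\end{theorem}

\section{Proof of Theorem \ref{islands}}\label{proof1}

In this section $O_\pm=\pm1$. Outside the table and off the three lines $x=1$, $x=-1$, $y=0$, we have
\begin{equation}\label{branches}
F=\begin{cases}
R_+&\text{if } x>1,\ y>0,\\
R_-&\text{if } x>-1,\ y<0,\\
T&\text{otherwise.}
\end{cases}
\end{equation}
Consider the following composition of $4n-1$ maps, and its rescaling:
\begin{equation}\label{word}
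P_n=T\,(R_-T)^{n-1}\,(R_-R_+)\,(TR_+)^{n-1},\qquad
\Phi_n(z)=\frac{P_n(3nz)}{3n}.
\end{equation}
We use these formulas wherever they make sense, whether or not the billiard follows this itinerary there. Let $\varphi^s$ be the flow of the Hamiltonian vector field $X(z)=2iz/|z|-2$, and put
\[
\Phi=-\varphi^{2/3}.
\]

\begin{proposition}[Periodic orbits]\label{periodic}
For large $n$ there is $x_n=3n-\frac34+\Oh(1/n)$ such that $w_n=(x_n,1)$ has period $4n-1$ under $F$, with the itinerary given by $P_n$. Its orbit stays at distance at least $1$ from the three lines.
\end{proposition}

\begin{proposition}[Twist]\label{twist}
The point $(1,0)$ is fixed by $\Phi$, with multipliers $e^{\pm i\alpha}$ where $\cos\alpha=-\frac13$. The coefficient $b$ in its normal form \eqref{BNF} is not zero.
\end{proposition}

\begin{proposition}[Scaling limit]\label{limit}
The maps $\Phi_n$ converge to $\Phi$ uniformly on a complex neighborhood of $(1,0)$. Moreover, there is $\delta_0>0$ such that, for large $n$, every point of $B(w_n,\delta_0)$ follows the itinerary of $w_n$ for $4n-1$ steps. In particular $F^{4n-1}=P_n$ on this disc.
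\end{proposition}

We combine these with two classical results.

\begin{bnf}[{\cite[\S23]{SM}, \cite{Moser73}}]
Let a real-analytic area-preserving map have a fixed point with multipliers $e^{\pm i\alpha}$, where $\alpha$ is real and $e^{ik\alpha}\ne1$ for $1\le k\le4$. For a suitable sign of $\alpha$, there is a real-analytic area-preserving chart $\zeta\in\mathbb C$, centered at the fixed point, in which the map is
\begin{equation}\label{BNF}
\zeta\longmapsto\zeta\, e^{i(\alpha+b|\zeta|^2)}+\Oh(|\zeta|^4),\qquad b\in\mathbb R.
\end{equation}
The chart is given by an affine map and a polynomial generating function. Their coefficients, and $\alpha$ and $b$, can be chosen locally to depend continuously on the fixed point and the $3$-jet of the map there.
\end{bnf}

\begin{kam}[{\cite{Moser62}; with the measure estimate, \cite[\S6.3]{AKN} or \cite{Shang}}]
Fix $\kappa\ne0$, $\eta>0$, an annulus $A=[I_1,I_2]\times\mathbb T$ and a complex neighborhood of $A$. Let $G$ be a real-analytic exact area-preserving map that is sufficiently close, on this neighborhood, to
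\[
(I,\vartheta)\longmapsto(I,\vartheta+a+\kappa I).
\]
Then all but a proportion $\eta$ of $A$ is covered by disjoint $G$-invariant curves. Each is a graph over $\vartheta$ on which $I$ varies by less than $\eta$, and on which $G$ is conjugate to an irrational rotation.
\end{kam}

By compactness of $\mathbb T$, the required closeness can be taken independent of $a$.

\begin{proof}[Proof of Theorem \ref{islands}]
The fixed points $w_n/(3n)$ of $\Phi_n$ tend to $(1,0)$. By Propositions~\ref{twist} and~\ref{limit} and Cauchy's estimates, for large $n$ the map $\Phi_n$ has a normal form \eqref{BNF} there, with $\alpha_n\to\alpha$ and $b_n\to b\neq0$. The charts converge, and the remainder is uniform in $n$ on a complex neighborhood. As $\cos\alpha=-\frac13$ and $\cos2\alpha=-\frac79$, the point $w_n$ is elliptic for $F$ and for $F^2$.

Write $\zeta=r_0n^{-1}\sqrt I\,e^{i\vartheta}$, so that area is a constant multiple of $dI\,d\vartheta$. The charts $\zeta$ are uniformly bi-Lipschitz. Hence we can fix $r_0,\delta>0$, independent of $n$, such that in the original plane
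\[
B(w_n,\delta)\subset\{I\le\tfrac12\},\qquad \{I\le2\}\subset B(w_n,\delta_0).
\]
On $\{I\le2\}$, therefore, $\Phi_n$ represents $F^{4n-1}$.

Let $0<\epsilon<\frac12$ and $A=[\epsilon/4,1]\times\mathbb T$. On a complex neighborhood of $A$, the map $\Phi_n$ is
\[
(I,\vartheta)\longmapsto\bigl(I,\ \vartheta+\alpha_n+n^{-2}b_nr_0^2I\bigr)+\Oh(n^{-3}).
\]
Adding up $n^2$ steps shows that, on a smaller complex neighborhood independent of $n$, the iterate $G=\Phi_n^{n^2}$ is
\[
(I,\vartheta)\longmapsto\bigl(I,\ \vartheta+n^2\alpha_n+b_nr_0^2I\bigr)+\Oh(n^{-1}).
\]
It is exact, because $\Phi_n$ preserves area on a full disc and fixes its center. So for $n\ge N(\epsilon)$ the KAM theorem applies to $G$, with $\kappa=br_0^2$ and $\eta=\epsilon/4$.

Each resulting curve $\Gamma$ is invariant under $\Phi_n$ itself. Indeed, $\Gamma$ and $\Phi_n(\Gamma)$ surround the fixed point and bound equal areas, so they meet. Both are minimal sets of $G$, so they coincide.

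Normalize area so that $\{I\le1\}$ has area $1$. The curves cover this disc except for an area of at most $\epsilon/2<\frac14$. One of them therefore meets $\{\frac58\le I\le\frac78\}$, and so lies in $\{\frac12<I<1\}$. The closed disc $U_n$ that it bounds is invariant, contains $B(w_n,\delta)$, and has area at least $\frac12$. Since the curves are disjoint, those that meet $U_n$ lie in $U_n$. They cover all but a proportion $\epsilon$ of it.
\end{proof}

\begin{remark}
The islands and their images occupy a positive proportion of the plane. In the itinerary, $R_+$ is followed by $R_-$ exactly once per period, so the sets $F^k(U_n)$, $0\le k<4n-1$, are disjoint for distinct pairs $(n,k)$. Each has area at least $\pi\delta^2$ and lies within distance $\Oh(n)$ of the origin.
\end{remark}

It remains to prove the three propositions.

\subsection{The periodic orbits}

The next lemma describes an orbit that alternates between the circle and one corner. It is proved in Appendix~\ref{appA}.

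\begin{lemma}\label{corner}
Let $(\theta_j,t_j)$, $0\le j\le J$, be $T$-steps such that reflection in $-ie^{i\gamma}$ takes the end of each to the start of the next. Put $d(\theta)=1+\cos(\theta-\gamma)$ and $H_j=t_jd(\theta_j)$. Suppose that $t_0$ is large and that $|\theta_j-\gamma|\le2$ for $j<J$. Then $\theta_{j+1}-\theta_j\asymp1/t_0$, and
\begin{equation}\label{adiabatic}
H_J=H_0+\Oh(t_0^{-1}),\qquad
\int_{\theta_0}^{\theta_J}\frac{ds}{d(s)^2}=\frac{2J}{H_0}+\Oh(t_0^{-2}).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{periodic}]
We look for an orbit that is symmetric about the $y$-axis. For $x\in[3n-1,3n]$ put
\[
z_0=x+i,\qquad z_{2j+1}=2-z_{2j},\qquad z_{2j+2}=T(z_{2j+1}).
\]
Write $z_{2j}=e^{i\theta_j}(i+t_j)$, so that $(\theta_0,t_0)=(0,x)$. We apply Lemma~\ref{corner} with $\gamma=\pi/2$. Then $d=1+\sin\theta$, $H_0=x$, and $\int_0^{\pi/2}d^{-2}=\frac23$. By induction, \eqref{adiabatic} gives $0\le\theta_j\le\frac\pi2+\Oh(1/n)$ for $j\le n-1$. Writing $\theta_{n-1}=\frac\pi2-\xi$, it also gives
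\[
t_{n-1}=\frac x2+\Oh(n^{-1}),\qquad \frac\xi4=\frac23-\frac{2(n-1)}{x}+\Oh(n^{-2}).
\]
Therefore
\[
\re z_{2n-2}=t_{n-1}\sin\xi-\cos\xi=2+\tfrac43\bigl(x-3n+\tfrac34\bigr)+\Oh(n^{-1}).
\]
By the intermediate value theorem, $\re z_{2n-2}=2$ for some $x=x_n=3n-\frac34+\Oh(1/n)$.

For this $x$ we check that $z_0,\dots,z_{2n-1}$ is an orbit of $F$. We have $\xi>0$, so $\theta_j\in[0,\frac\pi2]$ for $j\le n-1$. Hence
\[
\im z_{2j}=\cos\theta_j+t_j\sin\theta_j\ge1,\qquad
\re(z_{2j-2}-z_{2j})=2+2\sin\theta_j\ge2\quad(j\ge1).
\]
So the even points lie in $\{x\ge2,\ y\ge1\}$. The odd points lie in $\{x\le-2,\ y\le-1\}$, except for $z_{2n-1}$, which lies in $\{x=0,\ y\le-1\}$. By \eqref{branches} they form an orbit of $F$, at distance at least $1$ from the three lines.

The symmetry $\sigma(x,y)=(-x,y)$ exchanges the corners, satisfies $\sigma F\sigma=F^{-1}$, and fixes $z_{2n-1}$. Thus $F^k(z_{2n-1})=\sigma(z_{2n-1-k})$ for $k\le 2n-1$, and these steps are $R_-,T,\dots,T,R_-$. They end at $(-x_n,1)$, which $F=T$ sends to $(x_n,1)$.
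\end{proof}

\subsection{The limit map and its twist}

\begin{proof}[Proof of Proposition \ref{twist}]
Put $r=|z|$ and $h=r+y$. The equations of the flow are $\dot x=-2h/r$ and $\dot y=2x/r$, and they conserve $h$. Since $2r=h+x^2/h$, we obtain
\begin{equation}\label{clock}
\frac{d}{ds}\Bigl(x+\frac{x^3}{3h^2}\Bigr)=-4.
\end{equation}
So the flow carries $(1,0)$ to $(-1,0)$ along the parabola $h=1$ in time $\frac23$, and $\Phi$ fixes $(1,0)$.

Near this point write $\Phi(x,y)=(x',y')$ and $h_\pm=h\circ\Phi^{\pm1}$. The flow joins $(x,y)$ to $(-x',-y')$, so $r'-y'=h$. Equivalently, $h_-=r-y$. It follows that $x^2=hh_-$ and $x'^2=hh_+$. Integrating \eqref{clock} now gives
\[
h\bigl[f(h_+/h)+f(h_-/h)\bigr]=\tfrac83,\qquad f(s)=s^{1/2}+\tfrac13s^{3/2}.
\]
The expansion $f(1+v)=\frac43+v+\frac1{24}v^3+\Oh(v^4)$ has no quadratic term. With $u=h-1$ and $u_\pm=h_\pm-1$ we get, up to terms of degree four,
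\begin{equation}\label{recurrence}
u_++\tfrac23u+u_-+\tfrac1{24}\bigl[(u_+-u)^3+(u_--u)^3\bigr]=0.
\end{equation}
The functions $(u,u_-)=(r+y-1,\,r-y-1)$ are local coordinates, in which $\Phi$ is $(u,u_-)\mapsto(u_+,u)$. Its derivative has determinant $1$ and trace $-\frac23$. Thus $\cos\alpha=-\frac13$, and $\lambda=e^{i\alpha}$ satisfies $\lambda^k\ne1$ for $1\le k\le4$.

In the chart of \eqref{BNF} we have
\[
\Phi^{\pm1}(\zeta)=\lambda^{\pm1}(\zeta\pm ib\zeta^2\bar\zeta)+\Oh(|\zeta|^4),\qquad
u=c\zeta+\bar c\bar\zeta+\Oh(|\zeta|^2),\quad c\ne0.
\]
Take the coefficient of $\zeta^2\bar\zeta$ in \eqref{recurrence}. The $\zeta^2\bar\zeta$ term of $u$ drops out, since it is multiplied by $\lambda+\frac23+\bar\lambda=0$. What remains is
\[
ibc(\lambda-\bar\lambda)+\tfrac18c|c|^2|\lambda-1|^2(\lambda+\bar\lambda-2)=0.
\]
As $|\lambda-1|^2=2-\lambda-\bar\lambda=\frac83$, this says that $b\sin\alpha=-\frac49|c|^2\ne0$.
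\end{proof}

\begin{remark}
The last identity does not depend on the scale of $\zeta$. In the chart of \cite{Li} one has $|c|^2\sim2/(3n^2)$, and the return map used there is $P_n^2$. This gives a twist of size $2|b|\sim4\sqrt2/(9n^2)$, in agreement with the value found in \cite{Li}.
\end{remark}

\subsection{Convergence to the limit map}

\begin{proof}[Proof of Proposition \ref{limit}]
Put $\nu=1/(3n)$, and write $\widehat g(z)=\nu g(z/\nu)$ for any map $g$. Then $\widehat R_\pm(z)=-z\pm2\nu$, and by \eqref{Tstep}
\[
\widehat T(z)=-z+\frac{2\nu z}{|z|^2}\Bigl(\nu-i\sqrt{|z|^2-\nu^2}\Bigr)
=-z-2i\nu\frac z{|z|}+\Oh(\nu^2).
\]
The components of $\widehat T$ are analytic in $(x,y,\nu)$ near $\{z\ne0,\ \nu=0\}$. So on a complex neighborhood of the arc $\{\varphi^s(1,0):0\le s\le\frac23\}$,
\begin{gather*}
\widehat T\widehat R_+=\mathrm{id}+\nu X+\Oh(\nu^2),\qquad
\widehat R_-\widehat T=\mathrm{id}+\nu X+\Oh(\nu^2),\\
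\widehat R_-\widehat R_+=\mathrm{id}+\Oh(\nu).
\end{gather*}
Let $e_j$ be the distance between $\varphi^{j\nu}$ and the composition of the first $2j$ rescaled maps of $P_n$, on a small fixed complex neighborhood of $(1,0)$. As for Euler's method, $e_{j+1}\le(1+\Oh(\nu))e_j+\Oh(\nu^2)$, apart from one additional $\Oh(\nu)$ at the factor $R_-R_+$. Hence $e_j=\Oh(\nu)$ for $j\le2n-1$. Each single rescaled map is $-\mathrm{id}+\Oh(\nu)$, so the first $2j+1$ maps compose to $-\varphi^{j\nu}+\Oh(\nu)$. Taking $j=2n-1$ gives $\Phi_n=\Phi+\Oh(\nu)$.

By Cauchy's estimates, all these partial compositions have a common Lipschitz constant $L\ge1$ on a fixed disc around $(1,0)$. Lipschitz constants are unchanged by rescaling. So the partial compositions of $P_n$ keep the open disc $B(w_n,1/L)$ at distance less than $1$ from the corresponding points of the orbit of $w_n$. By Proposition~\ref{periodic} and \eqref{branches}, we may take $\delta_0=1/L$.
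\end{proof}

\section{Proof of Theorem \ref{noescape}}\label{proof2}

Now let $0<\beta<\pi/2$, and allow constants to depend on $\beta$. Put
\[
d_0=1+\cos\beta,\qquad
B=2\int_0^\beta\frac{ds}{(1+\cos s)^2}+\frac{\pi-2\beta}4,\qquad
\Delta=2Bd_0\sin\beta.
\]
As a function of $\beta\in[0,\pi/2]$, the number $\Delta$ is continuous, vanishes only at $0$, and equals $\frac83$ at $\pi/2$. For $m\ge2$ let $\beta_m$ be the least solution of
\[
\Delta=2-2\cos(\pi/m).
\]
Then $\beta_m\in(0,\pi/2)$, and $\beta_m$ decreases to $0$. We discard the null set of orbits that meet the line $O_-O_+$ or a tangent to the circle at $O_\pm$.

\subsection{The first return map}

Let $\mathcal D$ be the set of endpoints of those $T$-steps $(\theta,t)$ of $F_\beta$ that are preceded by $R_-$ and followed by $R_+$. On $\mathcal D$, with $|\theta|<\pi$, define
\[
\phi=\frac{t\theta}{2d_0},\qquad \rho=\frac{Bt\,(1+\cos(\theta-\beta))-1}{2}.
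\]

\begin{lemma}\label{return}
Every escaping orbit visits $\mathcal D$ infinitely often, and $\rho\to\infty$ along these visits. For large $\rho$ we have $|\phi|\le\frac12+\Oh(1/\rho)$, and the next visit satisfies
\begin{equation}\label{saw}
\phi'\equiv\phi-\rho+\Oh(1/\rho)\pmod1,\qquad
\rho'=\rho+\Delta\phi'+\Oh(1/\rho).
\end{equation}
For large $n$ and any interval $V$, the set $\{n\le\rho\le n+2,\ \phi\in V\}$ has area $\Oh(|V|)$.
\end{lemma}

This is deduced from Lemma~\ref{corner} in Appendix~\ref{appB}.

\subsection{Zero measure of escaping orbits}

An escaping orbit crosses each high level $\rho=n$ for a last time. We show that it can do so only through a small set.

\begin{lemma}\label{gate}
Let $\beta=\beta_m$. There is a constant $C$ such that every escaping orbit visits
\[
G_n=\bigl\{n\le\rho\le n+2,\ \operatorname{dist}(\phi,\{0,\tfrac12\})\le C/n\bigr\}\subset\mathcal D
\]
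for all but finitely many integers $n\ge1$.
\end{lemma}

\begin{proof}
No implied constant below depends on $C$. Fix the orbit and a large $n$. Number the visits $(\rho_k,\phi_k)$ so that $\rho_{-1}\le n<\rho_k$ for all $k\ge0$. By \eqref{saw},
\[
0<\rho_0-n\le\Delta\phi_0+\Oh(1/n).
\]
In particular $\rho_0\le n+2$ and $-\Oh(1/n)\le\phi_0\le\frac12+\Oh(1/n)$. For large $C$ it is therefore enough to exclude the case $C/n<\phi_0<\frac12-C/n$.

In that case choose $p\in[0,\Delta\phi_0]$ with $p=\rho_0-n+\Oh(1/n)$. Define $a_k$ by
\[
a_{k+1}+a_{k-1}=(2-\Delta)a_k,\qquad a_0=\phi_0,\quad a_1=\phi_0-p.
\]
Then $a_k=M\cos(k\pi/m+\omega)$ with $M>0$ and $|\omega|<\pi/2$. The choice of $p$ gives $a_{\pm1}\le a_0$, which forces $|\omega|\le\pi/(2m)$. No angle $k\pi/m+\omega$ is then closer to $\pi\mathbb Z$ than $\omega$ is. So $|a_k|\le a_0<\frac12-C/n$ for all $k$.

We claim that, for $0\le k\le2m$,
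\[
\phi_k=a_k+\Oh(1/n),\qquad \rho_k-n=a_k-a_{k+1}+\Oh(1/n).
\]
This holds for $k=0$. If it holds for $k$, then \eqref{saw} gives $\phi_{k+1}=a_{k+1}+\ell+\Oh(1/n)$ for an integer $\ell$. Since $|\ell|\le1-C/n+\Oh(1/n)$, we have $\ell=0$ if $C$ is large. The formula for $\rho_{k+1}$ then follows from \eqref{saw} and the recurrence.

Summing, we find
\[
0<\sum_{k=m}^{2m-1}(\rho_k-n)=a_m-a_{2m}+\Oh(1/n)=-2\phi_0+\Oh(1/n).
\]
For large $C$ this contradicts $\phi_0>C/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noescape}]
We conclude as in \cite{Li}. Let $\beta=\beta_m$. By Lemma~\ref{return}, $\mu(G_n)=\Oh(1/n)$, so $Y=E_\beta\cap\bigcup_{j\ge1}G_{2^j}$ has finite area. By Lemma~\ref{gate}, every escaping orbit visits $Y$ infinitely often. Thus the first return map to $Y$ is defined on all of $Y$, and it preserves area. By Poincar\'e recurrence, almost every point of $Y\cap G_{2^j}$ returns to this bounded set infinitely often. No escaping point does so, and therefore $\mu(Y)=0$. Hence $E_\beta\subset\bigcup_{k\ge0}F_\beta^{-k}(Y)$ is a null set.
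\end{proof}

\section{Conclusion and further open questions}

The proof of Theorem~\ref{islands} rests on two separate facts. The periodic orbits keep a fixed distance from the singular lines, and one limit map has nonzero twist. This suggests a way to approach the question in \cite{Li} of whether islands fill a positive proportion of the plane for generic $\beta$. We do not settle that question here, nor Li's question about open sets of escaping orbits for other angles.

\appendix

\section{Proof of Lemma \ref{corner}}\label{appA}

Two consecutive $T$-steps $(\theta,t)$ and $(\theta',t')$ satisfy
\[
e^{i\theta}(i+t)+e^{i\theta'}(i-t')=-2ie^{i\gamma}.
\]
Suppose that $t$ is large and $|\theta-\gamma|\le2$, so that $d=d(\theta)>\frac12$. Since $|t'e^{i\theta'}-te^{i\theta}|\le4$, we may choose the angle $\theta'$ so that $\eta=\theta'-\theta=\Oh(1/t)$. Put $d'=d(\theta')$. Divide the equation by $e^{i\theta'}$, or by $e^{i\theta}$, and take imaginary parts:
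\[
t\sin\eta=2d'-(1-\cos\eta),\qquad t'\sin\eta=2d-(1-\cos\eta).
\]
Hence $\eta\asymp1/t$, and
\[
H=\frac{2dd'}{\sin\eta}-d\tan\frac\eta2,\qquad
H'=\frac{2dd'}{\sin\eta}-d'\tan\frac\eta2.
\]
It follows that
\[
H'-H=\Oh(\eta^2),\qquad
\int_\theta^{\theta'}\frac{ds}{d(s)^2}=\frac{\sin\eta}{dd'}+\Oh(\eta^3)=\frac2H+\Oh(\eta^3),
\]
where the integral and $dd'$ are expanded about the midpoint of $[\theta,\theta']$.

The first estimate gives $H'^2-H^2=\Oh(\eta)$. The increments $\eta$ add up to at most $5$, so by induction $H_j^2=H_0^2+\Oh(1)$ and every $t_j$ is large. Thus $H_j=H_0+\Oh(1/t_0)$, every increment is $\asymp1/t_0$, and $J=\Oh(t_0)$. Summing the second estimate completes the proof.\qed

\section{Proof of Lemma \ref{return}}\label{appB}

A step of $F_\beta$ with direction $e^{i\theta}$, $|\theta|<\pi$, is given by $R_+$ if $\theta<\beta-\pi$, by $R_-$ if $\theta>\pi-\beta$, and by $T$ otherwise. Write the direction of the $k$th step of an orbit as $(-1)^ke^{i\psi_k}$, where $\psi_{k+1}-\psi_k$ is the angle under which $K_\beta$ is seen from the endpoint $z_k$ of that step. Far from the table this angle is $\asymp1/|z_k|$. Also $|z_k|\le|z_0|+2k$. So on an escaping orbit $\psi_k$ tends to infinity, with increments tending to $0$. Whenever the even-indexed angles pass a large odd multiple of $\pi$, the orbit visits $\mathcal D$.

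A $T$-step between $R_-$ and $R_+$ has both ends above the line $y=-\cos\beta$. This means that $t|\sin\theta|<\cos\theta+\cos\beta\le d_0$. For large $t$ we get
\[
\theta=\Oh(1/t),\qquad |\phi|\le\tfrac12+\Oh(1/t),\qquad \rho=\tfrac12Bd_0t+\Oh(1).
\]
By \eqref{Tstep}, the area element is $t\,dt\,d\theta=2d_0\,dt\,d\phi$. This proves everything except \eqref{saw}.

Let step $0$ be a visit $(\theta,t)$ to $\mathcal D$, with $t$ large and $\psi_0=\theta$. Then $\psi_1>0$. While $0<\psi_k<\pi$, step $k$ is $R_+$ if $k$ is odd and $\psi_k<\beta$, it is $R_-$ if $k$ is even and $\psi_k>\pi-\beta$, and it is $T$ otherwise. The next visit $(\theta',t')$ is step $q$, where $q+1$ is the first even index with $\psi_{q+1}>\pi$. In particular $q$ is odd, and $\psi_q=\pi+\theta'$.

The passage thus has three stages: $T$ alternates with $R_+$, then $T$ is repeated, then $T$ alternates with $R_-$. Attach to them the functions
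\[
d_1(\psi)=1+\cos(\psi-\beta),\qquad d_2(\psi)=2,\qquad d_3(\psi)=1+\cos(\psi-\pi+\beta).
\]
For a $T$-step in stage $j$, consider its half-length multiplied by $d_j(\psi)$. This product is constant up to $\Oh(1/t)$ during the stage, so the orbit stays far from the table. Moreover, the integral of $d_j^{-2}$ across the stage equals the number of steps elapsed divided by this product, up to $\Oh(t^{-2})$. For the first and third stages, both statements are Lemma~\ref{corner} with $\gamma=\pm\beta$. In the second stage the half-length is a constant $\tau$, and each step increases $\psi$ by $2\arctan(1/\tau)=2/\tau+\Oh(\tau^{-3})$.

Consecutive stages share a $T$-step, at which $\psi$ is within $\Oh(1/t)$ of $\beta$ or of $\pi-\beta$. In those ranges the two functions $d_j$ differ by $\Oh(t^{-2})$, so the three stages can be added. With $H=t\,d_1(\theta)=(2\rho+1)/B$, the result is
\[
t'd_3(\pi+\theta')=H+\Oh(t^{-1}),\qquad
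B+\frac{\theta'-\theta}{d_0^2}=\frac qH+\Oh(t^{-2}).
\]
Multiply the second equation by $H/2$, and use $H=d_0t+\Oh(1)=d_0t'+\Oh(1)$. This gives
\[
\phi'=\phi-\rho+\frac{q-1}2+\Oh(t^{-1}),
\]
where $(q-1)/2$ is an integer. The first equation gives
\[
\rho'-\rho=\frac{Bt'}2\bigl[\cos(\theta'-\beta)-\cos(\theta'+\beta)\bigr]+\Oh(t^{-1})
=\Delta\phi'+\Oh(t^{-1}).
\]
This proves \eqref{saw}.\qed

\begin{thebibliography}{99}

\bibitem{AKN}
V.~I. Arnold, V.~V. Kozlov and A.~I. Neishtadt.
\newblock {\em Mathematical Aspects of Classical and Celestial Mechanics}, 3rd edition. Springer, 2006.

\bibitem{DSD}
J.~De~Simoi and D.~Dolgopyat.
\newblock Dynamics of some piecewise smooth Fermi--Ulam models.
\newblock {\em Chaos}, 22(2):026124, 2012.

\bibitem{DF}
D.~Dolgopyat and B.~Fayad.
\newblock Unbounded orbits for semicircular outer billiard.
\newblock {\em Ann. Henri Poincar\'e}, 10(2):357--375, 2009.

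\bibitem{Douady}
R.~Douady.
\newblock Th\`ese de troisi\`eme cycle. Universit\'e Paris 7, 1982.

\bibitem{Li}
Z.~Li.
\newblock Elliptic islands and zero measure escaping orbits in a class of outer billiards.
\newblock arXiv:2506.18433, 2025.

\bibitem{Moser62}
J.~Moser.
\newblock On invariant curves of area-preserving mappings of an annulus.
\newblock {\em Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II}, 1962:1--20, 1962.

\bibitem{Moser73}
J.~Moser.
\newblock {\em Stable and Random Motions in Dynamical Systems}. Annals of Mathematics Studies 77, Princeton University Press, 1973.

\bibitem{Schwartz}
R.~E. Schwartz.
\newblock Unbounded orbits for outer billiards I.
\newblock {\em J. Mod. Dyn.}, 1(3):371--424, 2007.

\bibitem{Shang}
Z.~Shang.
\newblock A note on the KAM theorem for symplectic mappings.
\newblock {\em J. Dynam. Differential Equations}, 12(2):357--383, 2000.

\bibitem{SM}
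C.~L. Siegel and J.~Moser.
\newblock {\em Lectures on Celestial Mechanics}. Springer, 1971.

\bibitem{Tab}
S.~Tabachnikov.
\newblock Asymptotic dynamics of the dual billiard transformation.
\newblock {\em J. Statist. Phys.}, 83:27--37, 1996.

\end{thebibliography}

\end{document}
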